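\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathbb{W}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Stochastic spikes of weakly driven quantum emitters]{Stochastic spikes of weakly driven quantum emitters: a universal Poisson law in every finite dimension}
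\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spikes of a weakly driven quantum system whose fluorescence is continuously recorded, a problem so far treated only through one-dimensional equations. For every finite-dimensional anharmonic emitter that fluoresces, the spikes seen under heterodyne detection converge to a Poisson process whose height law is explicit and does not depend on the emitter. At drive strength $\varepsilon$ they appear on the time scale $\exp((I+o(1))/\varepsilon^2)$, where $I$ is the squared distance from the origin to the zero set of an entire function on $L^2$. An analogous theorem is proved for homodyne detection of real systems.
\end{abstract}

\maketitle

\section{Introduction}

Over long times the trajectory of a continuously monitored quantum system can be covered with excursions of macroscopic height and negligible duration. These spikes were described by Tilloy, Bauer and Bernard \cite{TBB15,BBT16}. Bauer and Bernard \cite{BB18} considered scalar equations
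\begin{equation}\label{e:scalar}
dX_t=\frac{\lambda^2}{2}\bigl(\ve b_1(X_t)-b_2(X_t)\bigr)\,dt+\lambda\sigma(X_t)\,dB_t
\end{equation}
and conjectured that the spikes form a Poisson process when $\lambda\to\infty$ and $\ve\to0$ along a suitable curve. They proved this in scale invariant cases, and Kolb and Liesenfeld \cite{KL19} obtained a general theorem from a cycle decomposition. The main physical example of \cite{KL19} has $b_1=1$, $b_2(x)=bx$ and $\sigma(x)=x^2$. It is a truncated model of a weakly driven two-level atom whose fluorescence is recorded by homodyne detection. That paper ends with the question of what happens in higher dimension.

Later work concerns mainly non-demolition measurements. The full spike process of a class of scalar equations is constructed in \cite{BCCNP23}, and qubits monitored by counting are treated in \cite{SBDKC25,BT25}. In arbitrary dimension, \cite{BBCCNP21} proves convergence to a jump process in a topology that does not see the spikes. The measurement operators there are diagonal, whereas those of fluorescence are nilpotent. Fluorescence trajectories have been observed \cite{CI16} and their most likely paths have been studied \cite{JCRH16}, but we know of no result on their spikes beyond scalar equations.

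We answer the question for fluorescence. The emitter may have any finite number of levels, excitations and decay channels. Under heterodyne detection we need only two algebraic conditions: the emitter fluoresces, and no two-excitation eigenvalue is twice a one-excitation eigenvalue. The spikes of the excited population then converge to a Poisson process in which heights above $q$ occur at a rate proportional to
\[
\Bigl(\int_0^q\frac{y}{1-y}\,e^{-1/y}\,dy\Bigr)^{-1}.
\]
This law contains no parameter of the emitter. The time scale does depend on the emitter, and we determine it up to subexponential factors.

Large deviation theory alone cannot give such a result, since the height law is a ratio of order one between exponentially small probabilities. Laplace's method would require a unique non-degenerate optimal path, which is hard to check for a given emitter. We use instead that the ground state amplitude is an entire function of the measurement record, and that a spike is a close approach to one of its zeros. Several ingredients are borrowed. The weak-drive scaling is standard in quantum optics \cite{CBR91}, and zeros of Bargmann functions are a known measure of non-Gaussianity \cite{CMG20}. Lemma~\ref{l:compact} is a concentration-compactness argument \cite{L84}, Lemma~\ref{l:memory} adapts the exterior square estimate of \cite{BFPP19}, and averaging over one noise variable is the idea behind Wegner's estimate \cite{W81}.

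Section~2 contains the model and the results. In Section~3 we prove the limit theorem under two conditions on the zeros.Section~4 verifies these conditions for heterodyne and for homodyne detection.

\section{Scaling limits of hitting times}

Throughout, either $\K=\C$ and $\beta=2$ (heterodyne detection), or $\K=\R$ and $\beta=1$ (homodyne detection of a system with real matrices, as in \cite{BB18,KL19}). An \emph{emitter} consists of a finite-dimensional Hilbert space $\cH=\cH_0\oplus\dots\oplus\cH_N$ over $\K$, with $\cH_0$ spanned by a unit vector $e_0$, and of operators
\[
K:\cH_n\to\cH_n,\qquad V:\cH_n\to\cH_{n+1},\qquad L_k:\cH_n\to\cH_{n-1},
\]
where $k$ runs over a finite set and $\cH_{-1}=\cH_{N+1}=0$. We require
\[
Ke_0=0,\qquad K+K^*=-\sum\nolimits_kL_k^*L_k,
\]
and that for $n\ge1$ the eigenvalues of $K_n:=K|_{\cH_n}$ have negative real part. Physically, $n$ counts excitations, $K=-iH-\frac12\sum_kL_k^*L_k$, and $V$ is the drive. The last requirement says that every excitation is eventually radiated. The components of $\psi\in\cH$ are written $\psi_n$.

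Under a measure $\W$ let the $Y^k$ be independent $\K$-valued Brownian motions, normalised so that $|Y^k(t)|^2$ has mean $t$. We also write $\W[\cdot]$ for expectation. For a unit vector $\psi(0)=\psi$ consider
\begin{equation}\label{e:SSE}
d\psi(t)=\bigl(K+\ve(V-V^*)\bigr)\psi(t)\,dt+\sum\nolimits_kL_k\psi(t)\,dY^k(t).
\end{equation}
Then $|\psi(t)|^2$ is a positive $\W$-martingale. The physical law $\P_\psi$ has this density up to time $t$, and under it $Y$ has a bounded drift \cite{BG09}. We are interested in the excited population and its hitting times,
\[
Q_t=1-\frac{|\psi_0(t)|^2}{|\psi(t)|^2},\qquad T_q=\inf\{t\ge0\mid Q_t\ge q\},\quad 0<q<1 .
\]
As in \eqref{e:scalar}, time will be accelerated by a factor $\lambda^2$.

Put $A=K+V$, and let $\omega$ be the vector with $\omega_0=e_0$ and $A\omega=0$, that is $\omega_n=-K_n^{-1}V\omega_{n-1}$. Let $\alpha_k=\langle e_0,L_k\omega\rangle$ and $\Lambda_k=L_k-\alpha_k$. For a control $u=(u_k)\in L^2(\R)$ with values in $\K$, let $\phi^u$ solve
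\begin{equation}\label{e:control}
\dot\phi=(A+u\cdot\Lambda)\phi,\qquad\phi(-\infty)=\omega ,
\end{equation}
where $u\cdot\Lambda=\sum_ku_k\Lambda_k$. We define
\[
Z(u)=\lim_{t\to\infty}\langle e_0,\phi^u(t)\rangle,\qquad \cS(u)=\frac\beta2\|u\|^2,\qquad I=\inf\{\cS(u)\mid Z(u)=0\}.
\]
By Lemma~\ref{l:Z} below, $Z$ is an entire function with $Z(0)=1$, so $I>0$. A zero $u$ with $\cS(u)=I$ is called a \emph{nearest zero}. Our standing assumptions are:
\begin{enumerate}[label=(A\arabic*)]
\item $Z$ has a zero.
\item The derivative $Z'(u)$ is non-zero at every nearest zero $u$.
\end{enumerate}
Nearest zeros need not be unique or isolated. Finally, let
\[
s(q)=\int_0^q\Bigl(\frac y{1-y}\Bigr)^{\beta/2}\exp\Bigl(-\frac\beta{2y}\Bigr)\,dy,\qquad r_\ve=\frac{s(1/2)}{\E_{e_0}[T_{1/2}]} .
\]

\begin{theorem}\label{t:main}
Assume (A1) and (A2). Then $\ve^2\log r_\ve\to-I$ as $\ve\to0$. In the scaling limit $\lambda\to\infty$, $\ve\to0$ with $\lambda^2r_\ve=J\in(0,\infty)$ the following holds.
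\begin{enumerate}[label=\alph*)]
\item For every initial state, all $0<t_0<\dots<t_n$ and all $q_i\in(0,1)$,
\[
\P_\psi\Bigl(\max_{t_{i-1}\le t\le t_i}Q_{\lambda^2t}<q_i\text{ for }1\le i\le n\Bigr)\longrightarrow\prod_{i=1}^n\exp\Bigl(-\frac{J(t_i-t_{i-1})}{s(q_i)}\Bigr).
\]
\item If $\psi\in\cH_0\oplus\cH_1$ has excited population $q_0<q$, the law of $\lambda^{-2}T_q$ converges to
\[
\frac{s(q_0)}{s(q)}\,\delta_0+\Bigl(1-\frac{s(q_0)}{s(q)}\Bigr)\Exp_{J/s(q)} .
\]
\end{enumerate}
\end{theorem}

Part a) says that the tips of the spikes form a Poisson process of intensity $J\,dt\otimes\mathsf n(dq)$, where $\mathsf n([q,1])=1/s(q)$. Part b) is the counterpart of the main theorem of \cite{KL19}. The next result reduces the assumptions to linear algebra.

\begin{theorem}\label{t:check}
\begin{enumerate}[label=\alph*)]
\item Let $\K=\C$. Then (A1) holds if and only if $L_k\omega\ne0$ for some $k$. Condition (A2) holds if the emitter is anharmonic, in the sense that
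\begin{equation}\label{e:anharmonic}
2\kappa\notin\spec K_2\quad\text{for every }\kappa\in\spec K_1 .
\end{equation}
\item Let $\K=\R$ and $N=1$. If $L_k\omega\neq0$ for some $k$, then (A1) and (A2) hold.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{e:anharmonic} is empty if $N=1$. It is generic, because it can be enforced by an arbitrarily small energy shift of $\cH_2$. In b) the number of excited levels is arbitrary.
\end{remark}

The picture behind Theorem~\ref{t:main} is as follows. The amplitude with $n$ excitations is normally of order $\ve^n$, so a spike needs an almost complete cancellation of the ground state amplitude. The cheapest records that achieve this are close to $u/\ve$ for a nearest zero $u$. Along such a record all amplitudes decay, and the spike occurs when $\psi_0$ and $\psi_1$ are both of order $\ve^2$. By then the higher amplitudes are $o(\ve^2)$. With a single excitation and no drive, $Q$ is a time change of one fixed diffusion, whose scale function is $s$.

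\section{The embedded Poisson process}

The proof has three steps.
\begin{itemize}
\item Large deviations confine the record before a spike to a neighbourhood of the nearest zeros.
\item Integrating over one Gaussian coordinate of the record shows that spikes with several excitations are negligible among all spikes.
\item The trajectory forgets its past, so that long time blocks act as independent trials.
\end{itemize}
Constants $c,C>0$ do not depend on $\ve$, and $\ve$ is always small. A time $\Theta=\Theta_\ve\ge1$ is called \emph{subexponential} if $\ve^2\log\Theta\to0$.

\subsection{The rescaled equation and the nearest zeros}

Let $d\mathcal E=\mathcal E(\ve\alpha\cdot dY-\frac12\ve^2|\alpha|^2dt)$ with $\mathcal E_0=1$. We divide $\psi$ by $\mathcal E$, multiply $\W$ by $|\mathcal E|^2$, and subtract the resulting constant drift from $Y$. This changes neither $Q$ nor $\P_\psi$, and we keep the names $\psi$, $Y$, $\W$. In \eqref{e:SSE} it replaces $L_k$ by $L_k-\ve\alpha_k$ and adds $\ve\bar\alpha\cdot L-\frac12\ve^2|\alpha|^2$ to the drift matrix.

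Let $D_\ve$ act on $\cH_n$ as multiplication by $\ve^n$. Then $\phi=D_\ve^{-1}\psi$ solves
\begin{equation}\label{e:phi}
d\phi=(A+\ve^2B)\phi\,dt+\ve\,\Lambda\phi\cdot dY,\qquad B=-V^*+\bar\alpha\cdot L-\tfrac12|\alpha|^2 .
\end{equation}
We denote the propagator by $U(t,t')$, and write $\P_\omega$ when $\phi(0)$ is a multiple of $\omega$. Decompose
\[
\phi=a\,\omega+\chi,\qquad a=\langle e_0,\phi\rangle,\qquad x=\chi/a .
\]
Thus $\chi\in\cH_{\ge1}:=\cH_1\oplus\dots\oplus\cH_N$, where $A$ is triangular with diagonal blocks $K_n$ and hence stable. The grading and the choice of $\alpha$ give
\begin{equation}\label{e:achi}
\begin{aligned}
da&=\ve^2O(|a|+|\chi_1|)\,dt+\ve\,\langle e_0,L\chi_1\rangle\cdot dY,\\
d\chi&=A\chi\,dt+\ve^2O(|\phi|)\,dt+\ve\,O(|\phi|)\,dY,\qquad (A\chi)_1=K_1\chi_1 .
\end{aligned}
\end{equation}
For \eqref{e:control} the same equations hold without the $\ve^2$-terms and with $u\,dt$ in place of $\ve\,dY$. In energy estimates we use equivalent Hilbert norms in which $A$ on $\cH_{\ge1}$, respectively $K_1$, is strictly dissipative.

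\begin{lemma}\label{l:Z}
The propagator $U^u(t,t')$ of \eqref{e:control} is bounded by $Ce^{C\|u\|^2}$ and is Lipschitz in $u$ on bounded sets, uniformly in $t'\le t$. The limits
\[
\phi^u(t)=\lim_{t'\to-\infty}U^u(t,t')\omega,\qquad\pi^u(t)=\lim_{t'\to\infty}\langle e_0,U^u(t',t)\,\cdot\,\rangle
\]
exist, and $\phi^u(t)\to Z(u)\omega$ as $t\to\infty$. The function $Z$ is entire, with $Z'(u)v=\int\pi^u(v\cdot\Lambda)\phi^u\,dt$.
\end{lemma}

\begin{proof}
We have $\frac d{dt}(|a|^2+|\chi|^2)\le-c|\chi|^2+C|u||\chi||\phi|\le C|u|^2|\phi|^2$, also for complex $u$. This gives the bound. Since $U^u(t,t')$ is entire in $u$, Cauchy's estimate gives the Lipschitz property. The limits exist for compactly supported $u$, because $e^{tA}\phi\to a\omega$, and then in general by approximation. The last formula is variation of constants.
\end{proof}

As long as $a\ne0$ we have $\dot x=Ax+u\cdot p(x)$ with a polynomial $p$. So if $|x|\le R$ from time $0$ on, then
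\begin{equation}\label{e:duhamel}
|x(t)|\le Ce^{-ct}|x(0)|+C_R\int_0^te^{-c(t-t')}|u(t')|\,dt' .
\end{equation}
Along a zero of $Z$ the function $x$ is unbounded. Otherwise $x\in L^2$ by \eqref{e:duhamel}, and $\dot a/a$ would be integrable.

\begin{lemma}\label{l:compact}
Assume (A1). Let the control $u_n$, supported in $[t_n',t_n]$, drive a solution $\phi^n$ with $a^n(t_n')=1$, $x^n(t_n')\to0$ and $|x^n(t_n)|\to\infty$. Then $\liminf\cS(u_n)\ge I$. If $\cS(u_n)\to I$, then after integer time shifts a subsequence of $u_n$ converges in $L^2$ to a nearest zero $u$, and $\sup_{[t_n',t_n]}|\phi^n-\phi^u|\to0$.
\end{lemma}

\begin{proof}
We may assume $\limsup\cS(u_n)\le I$. Shift time so that $|x^n|$ first reaches $1$ in $[0,1]$, and let $u_n\to u$ weakly. On bounded intervals, solutions of \eqref{e:control} depend continuously on the control in the weak topology. By \eqref{e:duhamel} the limit of the $x^n$ tends to $0$ at $-\infty$, so it belongs to $\phi^u$. Also $\cS(u)\ge c$, with $c$ independent of the sequence.

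Suppose that $a^u(t)=0$ for some $t\le\infty$. Then $u\ind_{(-\infty,t)}$ is a zero of $Z$. Hence $\cS(u)=I$, $u$ is a nearest zero, and the convergence is strong. The uniform convergence follows from Lemma~\ref{l:Z}.

Otherwise $x^u$ is bounded and tends to $0$ at $+\infty$. Restarting $\phi^n$ at times which tend slowly to infinity, we obtain a sequence of the same kind with $\limsup\cS\le I-c$. For it the first case is impossible, and the second cannot be repeated indefinitely. So the first case occurs.
\end{proof}

For the rest of this section we assume (A1) and (A2). Applying the lemma to a minimising sequence shows that nearest zeros exist. A nearest zero $u$ is orthogonal to the kernel of $Z'(u)$. Therefore $d_u:=Z'(u)u\ne0$, and $\bar u_k$ is a constant multiple of $\pi^u\Lambda_k\phi^u$. So $(\phi^u,\pi^u)$ solves a real analytic autonomous equation, and $u$ vanishes on no interval. This has two consequences.
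\begin{itemize}
\item $a^u(t)\ne0$ for all $t\in\R$, since otherwise a truncation of $u$ would be a smaller zero.
\item In the second part of Lemma~\ref{l:compact} we have $t_n'\to-\infty$ and $t_n\to\infty$, and hence $\phi^n(t_n)\to0$.
\end{itemize}
Let $\cN$ be the set of nearest zeros for which the median of $|u(t)|^2dt$ lies in $[0,1]$. By Lemma~\ref{l:compact} it is compact in $L^2$. In particular $d_0:=\min_{\cN}|d_u|>0$.

We use the Freidlin--Wentzell theorem in the following form \cite{FW12,BC11}. On a bounded time interval, $(\ve Y,U)$ satisfies under $\W$ the large deviation principle for the uniform norm, with speed $\ve^{-2}$. The rate of $(\int u,U^u)$ is $\cS(u)$, and all other paths have infinite rate. By H\"older's inequality the same bounds hold under $\P_\psi$, uniformly in $\psi$. If a closed condition also involves a time or an initial value ranging in a compact set, we apply the upper bound to the union over this parameter, which is again closed.

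Let $\tau_R$ be the first time at which $|x|=R$. Since $Q\le C\ve^2(1+|x|^2)$, we have $\tau_R\le T_q$ under $\P_\omega$.

\begin{lemma}\label{l:upper}
For $\theta>0$, all large $R$ and subexponential $\Theta$,
\[
\P_\omega(T_q\le\Theta)\le\P_\omega(\tau_R\le\Theta)\le e^{-(I-\theta)/\ve^2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:compact}, for large $R$ and small $\rho$ every control leading from $|x|\le\rho$ to $|x|=R$ has action at least $I-\theta/2$. By \eqref{e:duhamel} there is $T$ such that keeping $|x|\le R$, with $|x|\ge\rho$ at $T$ consecutive integer times, costs more than $I+1$. Sum over the possible values of the last integer time before $\tau_R$ at which $|x|\le\rho$. For each value apply the Markov property and the large deviation bound on an interval of length $T+1$.
\end{proof}

\subsection{Loss of memory and two noise estimates}

\begin{lemma}\label{l:memory}
For all unit vectors $\psi,\psi'$, all $\gamma\in(0,1)$ and every compact interval $\mathcal I\subset[t,\infty)$,
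\[
\P_\psi\bigl(\max\nolimits_{\mathcal I}Q\ge q\bigr)\le\P_{\psi'}\bigl(\max\nolimits_{\mathcal I}Q\ge q-\gamma\bigr)+C\gamma^{-1}e^{-ct}.
\]
\end{lemma}

\begin{proof}
Let $G_t$ be the propagator of $\psi$, and $s_1\ge s_2$ its two largest singular values. For $\ve=0$ the semigroup $\rho\mapsto\W[G_t\rho G_t^*]$ converges to $\rho\mapsto(\tr\rho)e_0e_0^*$. Indeed its generator is block triangular, with diagonal blocks $\rho\mapsto K_n\rho+\rho K_{n'}^*$. Since $s_2\le\|(1-e_0e_0^*)G_t\|$ and $\W[s_1^2]\le\dim\cH$, it follows that $\W[s_1s_2]\to0$.

The norm of the semigroup on traceless matrices and the quantity $\W[s_1s_2]=\W[\|\wedge^2G_t\|]$ are submultiplicative in $t$ and continuous in $\ve$. So both are at most $Ce^{-ct}$ for all small $\ve$.

The probability of an event that depends only on the increments of $Y$ after time $t/2$ has the form $\tr(F\,\W[G_{t/2}\psi\psi^*G_{t/2}^*])$ with $0\le F\le1$. It therefore depends on $\psi$ only up to an error $Ce^{-ct}$.

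Next, let $\widehat Q_t$ be the excited population of a top left singular vector of $G_t$. For an orthonormal basis $(f_i)$ put $w_t=\sum_{i<j}|G_tf_i\wedge G_tf_j|$, which is comparable to $s_1s_2$. Then
\[
|Q_t-\widehat Q_t|\le Cs_2/|G_t\psi|\le Cw_t/|G_t\psi|^2 .
\]
The matrix $G_t^*G_t$ is a $\W$-martingale, and $\sqrt{\det}$ is concave on positive $2\times2$ matrices. So $w$ is a $\W$-supermartingale and $w_t/|G_t\psi|^2$ is a $\P_\psi$-supermartingale. By Doob's inequality, $|Q-\widehat Q|\le\gamma/2$ on $[t/2,\infty)$ outside an event of probability $C\gamma^{-1}e^{-ct}$.

Apply this to the trajectory restarted at time $t/2$. On $\mathcal I$ it approximates $Q$ by a functional of the increments after $t/2$, the same for $\psi$ and $\psi'$.
\end{proof}

Recall that a continuous local martingale with $M_0=0$ satisfies
\begin{equation}\label{e:expmart}
\W\bigl(\sup\nolimits_t(M_t-\tfrac\gamma2\langle M\rangle_t)>y\bigr)\le e^{-\gamma y}.
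\end{equation}

\begin{lemma}\label{l:noise}
Let $S=b\ve^{-2}$.
\begin{enumerate}[label=\alph*)]
\item For $\eta\in(0,1]$ and all sufficiently small $b>0$ there is $c>0$ such that, for all $\psi$,
\[
\P_\psi\Bigl(\sup_{t\le S}\|U(t,0)-e^{tA}\|\ge\eta\Bigr)\le e^{-c/\ve^2}.
\]
\item Let $b$ be small, and let $\mu>0$. There are $\eta_0,C>0$ with the following property. If $a(0)=0$, $|\chi_1(0)|\le\ve$, and $|\phi|\le\eta_0$ up to a stopping time $\varrho\le S$, then $\Xi=\ve^{-2}\sup_{t\le\varrho}|a(t)|$ satisfies $\W[e^{\mu\Xi}]\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) It suffices to treat a single initial vector, stopped when $|\phi|$ exceeds a large constant. For $\Delta=\chi-e^{tA}\chi(0)$, \eqref{e:achi} gives
\[
d|\Delta|^2\le(-c|\Delta|^2+C\ve^2)\,dt+dM,\qquad d\langle M\rangle\le C\ve^2|\Delta|^2dt .
\]
By \eqref{e:expmart}, $\sup|\Delta|^2+\int_0^S|\Delta|^2\le C(b+y)$ outside an event of $\W$-probability $e^{-cy/\ve^2}$. In that case $\int_0^S|\chi|^2\le C$, so $a$ has drift $O(b)$ and bracket $O(\ve^2)$. Hence the event in a) has $\W$-probability at most $e^{-c\eta^2/\ve^2}$ for small $b$. The density of $\P_\psi$ has second moment at most $e^{CS}$, so the Cauchy--Schwarz inequality concludes for small $b$.

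b) Put $\Gamma=\int_0^\varrho(\ve^{-2}|\chi_1|^2+|\chi|^2)\,dt$. It\^o's formula for $\ve^{-2}|\chi_1|^2+C'|\chi|^2$, with $C'$ large, gives
\[
c\,\Gamma\le C+C\int_0^\varrho|a|^2dt+M_\varrho,\qquad\langle M\rangle_\varrho\le C\eta_0^2\Gamma .
\]
Here $\int_0^\varrho|a|^2dt\le b\eta_0\Xi$. By \eqref{e:expmart}, $\Gamma\le C(1+\eta_0\Xi+\xi_1)$, where $\W(\xi_1>y)\le e^{-cy/\eta_0^2}$.

The equation for $a$ gives $\Xi\le Cb\,\Xi+C\sqrt{b\Gamma}+\sup|M'|$, with $\langle M'\rangle\le C\Gamma$. For any $\gamma\ge1$ we have $\sup|M'|\le\gamma\Gamma+\xi_2$, where $\W(\xi_2>y)\le4e^{-c\gamma y}$. If $Cb\le1/2$ we obtain
\[
\Xi\le C\gamma(1+\eta_0\Xi+\xi_1)+C\xi_2 .
\]
Choose first $\gamma$ large and then $\eta_0$ small.
\end{proof}

\subsection{The record near a nearest zero}\label{s:window}

We fix some constants. Let $C_0=1+\sup_{t\ge0}\|e^{tA}\|$. Let $C_1$ be strictly larger than the supremum of $|\partial_z\phi^{u+zh}(t)|$ over $u\in\cN$, $\|h-u\|\le1$, $|z|\le1$ and $t\in\R$. Put $\eta_1=\min(1,d_0/(4C_1))$.

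The noise is called \emph{quiet} after time $t'$ as long as $\|U(t,t')-e^{(t-t')A}\|\le\eta_1$. By Lemmas~\ref{l:upper}, \ref{l:memory} and \ref{l:noise} there are $S=b\ve^{-2}$ and $c_1\in(0,I/2)$ such that, for all $\psi$, all $q$ and subexponential $\Theta$,
\begin{equation}\label{e:quiet}
\P_\psi\bigl(\text{the noise is not quiet on }[0,S],\text{ or }\max\nolimits_{[S,\Theta]}Q\ge q\bigr)\le e^{-c_1/\ve^2}.
\end{equation}
We take $\eta_0$ from Lemma~\ref{l:noise} b) with $\mu=1+6I/d_0$.

Let $u\in\cN$. To $u$ we attach a smooth function $h$ close to $u$, supported in an interval $[-t^-,t^+]$, and a closed disc $\D\subset\K$ of small radius $\zeta_0$ around $\zeta_u=\langle h,u\rangle/\|h\|^2$. For an integer $j$ consider the \emph{window} $[j-t^-,j+t^+]$ and the variable
\[
\zeta=\frac{\ve}{\|h\|^2}\int\overline{h(t-j)}\cdot dY(t).
\]
Under $\W$ it is independent of the rest of the noise, and it has a density $g(\zeta)\propto\exp(-\beta\|h\|^2|\zeta|^2/(2\ve^2))$. If $h$ is close enough to $u$ and $\zeta_0$ is small enough, then
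\begin{gather}
g(z)\le g(z')\,e^{3I|z-z'|/\ve^2}\quad\text{for }z,z'\in\D,\label{e:loglip}\\
\P\bigl(\zeta\in\D\mid\text{the past before the window}\bigr)\le e^{-(I-c_1/2)/\ve^2}.\label{e:windowprob}
\end{gather}

Normalise $\phi$, and with it $\psi=D_\ve\phi$, so that $a=1$ at the start of the window. Let $\Phi(z)$ be the value of $\phi$ at the end of the window when $\zeta$ is replaced by $z$ and the rest of the noise is kept. Explicitly, with $U(t)=U(t,j-t^-)$, the modified solution is $Uy$, where
\[
\dot y=(z-\zeta)\,U^{-1}\bigl(h(t-j)\cdot\Lambda\bigr)Uy .
\]
So $\Phi$ is entire and is a continuous function of $(\ve Y,U)$ and of the initial state. By construction it does not depend on $\zeta$. We identify $\cH_0$ with $\K$ and impose the conditions
\begin{equation}\label{e:W}
\begin{gathered}
|x(j-t^-)|<1,\qquad C_0|\Phi(\zeta_u)|<d_0\zeta_0/4,\\
|\Phi'|<C_1,\quad|\Phi_0'-d_u|<d_0/4,\quad C_0|\Phi|<\eta_0\quad\text{on }\D,\\
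|\Phi_1|>m_0\quad\text{at the zero of }\Phi_0\text{ in }\D .
\end{gathered}
\end{equation}
The zero exists and is unique, because $z\mapsto z-\Phi_0(z)/d_u$ is a contraction of $\D$. Let $\cA_u(j)$ be the event that \eqref{e:W} holds and $\zeta$ lies in the interior of $\D$. This is an open condition.

We claim that the parameters, including $m_0>0$, can be chosen so that $\cA_u(0)$ holds along the control $u$. First take $h$ and $\zeta_0$ such that also $C_0C_1\zeta_0<\eta_0/2$ and $|Z'(u+zh)h-d_u|<d_0/8$ for $|z|\le\zeta_0$. As $t\to\infty$, $\phi^{u+zh}(t)$ converges to $Z(u+zh)\omega$, together with its $z$-derivative. So for large $t^+$ the function $z\mapsto\phi^{u+(z-\zeta_u)h}(t^+)$ satisfies all the conditions on $\Phi$ except possibly the last.

For the last one, let $z(t)\to0$ be the zero of $z\mapsto a^{u+zh}(t)$. Suppose that $\phi_1^{u+z(t)h}(t)=0$ for all large $t$. Then $\dot a=0$ at these points, so $z(t)$ is constant and hence zero. This contradicts $a^u(t)\ne0$, so suitable $t^+$ and $m_0$ exist. Finally we take $t^-$ so large that $\cA_u(0)$ holds both along $u$ and along $u\ind_{[-t^-,\infty)}$.

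Measure time from the end of the window, and let $\varrho\le S$ be the time up to which the noise stays quiet. Assume \eqref{e:W}. For $t\le\varrho$ put $\phi(t;z)=U(t,0)\Phi(z)$, with ground state amplitude $a(t;z)$. Since $\langle e_0,e^{tA}\cdot\rangle=\langle e_0,\cdot\rangle$, we have on $\D$
\begin{equation}\label{e:bilip}
|\partial_za(t;z)-d_u|\le d_0/2,\qquad|\partial_z\phi(t;z)|\le C_0C_1,\qquad|\phi(t;z)|\le\eta_0 .
\end{equation}
By the same contraction argument, $a(t;\cdot)$ has a unique zero $z_t\in\D$. It is continuous in $t$ and satisfies $|z_t-\zeta_u|\le\zeta_0/2$. The process $z_t$ is adapted and does not depend on $\zeta$.

Put $t_\ve=\ve^{-3}$.

\begin{proposition}\label{p:rate}
For every $q\in(0,1)$, both
\[
\overline p(q)=\P_\omega(T_q\le2t_\ve)\quad\text{and}\quad\underline p(q)=\P_\omega\bigl(\max\nolimits_{[t_\ve,2t_\ve]}Q\ge q\bigr)
\]
are of the form $e^{-(I+o(1))/\ve^2}$.
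\end{proposition}

\begin{proof}
The upper bound is Lemma~\ref{l:upper}. For the lower bound fix $u\in\cN$ and a window, with $\zeta_0$ as small as we wish. There is $\rho>0$ such that $\W(\cA_u(j))\ge e^{-(I+o(1))/\ve^2}$, uniformly over states with $|x|\le\rho$ at the start of the window.

If \eqref{e:W} holds and $|\zeta-z_0|\le\ve^2$, then at the end of the window $|\psi_0|\le C\ve^2$ and $|\psi_1|\ge m_0\ve/2$. So $Q\ge q$, and the density of $\P$ over the window is at least $c\ve^2$. By \eqref{e:loglip}, this event has conditional probability at least
\[
c\,\ve^{2+2\beta}e^{-6I\zeta_0/\ve^2}\,\W(\cA_u(j)).
\]
Finally, Lemma~\ref{l:noise} a), with $\eta$ small compared to $\rho$, can be applied on $O(1/\ve)$ successive intervals. It shows that $|x|\le\rho$ at the start of the first window after $t_\ve$, with probability tending to one.
\end{proof}

The next lemma is the central estimate. It compares two exponentially small probabilities without computing either.

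\begin{lemma}\label{l:key}
Fix $u\in\cN$ and $q\in(0,1)$. With time measured from the end of the window, we have for all $j$ and all $\delta\le1/2$
\[
\P\Bigl(\cA_u(j),\ \min_{t\le\varrho}|\psi(t)|\le\delta\ve^2\Bigr)\le C\delta^2\;\P\Bigl(\cA_u(j),\ \max_{t\le S}Q_t\ge q\Bigr).
\]
\end{lemma}

\begin{proof}
Condition on the past before the window, and assume \eqref{e:W}. At the start of the window $1\le|\psi|\le2$. Define the stopping time
\[
\sigma=\inf\{t\le\varrho\mid|\phi_1(t;z_t)|\le\ve\},\qquad\inf\emptyset=\infty .
\]
It does not depend on $\zeta$. By the last condition in \eqref{e:W}, $|\phi_1(\sigma;z_\sigma)|=\ve$ if $\sigma<\infty$. Let $\Pi$ be the $\W$-expectation of $g(z_\sigma)$ on the event that \eqref{e:W} holds and $\sigma<\infty$.

If $|\zeta-z_\sigma|\le c\ve^2$ with $c$ small, then \eqref{e:bilip} gives $|\psi_1(\sigma)|\ge\ve^2/2$ and $Q_\sigma\ge q$. We use the density of $\P$ at time $\sigma$ and integrate over $\zeta$ by means of \eqref{e:loglip}. This shows that the probability on the right is at least $c\,\ve^{4+2\beta}\Pi$.

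Let $\vartheta$ be the first time in $[0,\varrho]$ at which $|\psi|\le\delta\ve^2$. Using the density at time $\vartheta$, the probability on the left is at most
\[
\delta^2\ve^4\,\W(\cA_u(j),\vartheta<\infty).
\]
On this event $|a(\vartheta)|\le\ve^2$ and $|\phi_1(\vartheta)|\le\ve/2$. By \eqref{e:bilip}, $|\zeta-z_\vartheta|\le2\ve^2/d_0$, and so $|\phi_1(\vartheta;z_\vartheta)|\le\ve/2+C\ve^2<\ve$. Therefore $\sigma\le\vartheta$. With $\Xi=\ve^{-2}\sup_{\sigma\le t\le\varrho}|a(t;z_\sigma)|$, \eqref{e:bilip} also gives $|z_\vartheta-z_\sigma|\le2\ve^2\Xi/d_0$. Hence
\[
|\zeta-z_\sigma|\le2\ve^2(1+\Xi)/d_0 ,
\]
and $\Xi$ does not depend on $\zeta$. By \eqref{e:loglip}, the integral of $g$ over these $\zeta\in\D$ is at most $C\ve^{2\beta}g(z_\sigma)e^{\mu\Xi}$.

From time $\sigma$ on, $\phi(\cdot\,;z_\sigma)$ satisfies the hypotheses of Lemma~\ref{l:noise} b). Conditioning at time $\sigma$ gives $\W(\cA_u(j),\vartheta<\infty)\le C\ve^{2\beta}\Pi$. The two bounds together prove the lemma.
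\end{proof}

\subsection{The Poisson limit}

By Proposition~\ref{p:rate} and a diagonal argument there is a subexponential $\Theta$ such that $\overline p(q)=o(\Theta\,\underline p(q')/t_\ve)$ for all $q,q'\in(0,1)$. We fix it and put
\[
p(q)=\P_\omega(T_q\le\Theta)=e^{-(I+o(1))/\ve^2}.
\]
Errors of size $e^{-ct_\ve}$ are negligible compared to all these quantities. Applying Lemma~\ref{l:memory} on successive intervals of length $2t_\ve$ gives $p(q)\ge c\,\Theta\,\underline p(q')/t_\ve$ for $q'>q$. The same lemma then shows, for all $q$ and $q'$, that
\begin{equation}\label{e:short}
\P\bigl(\max\nolimits_{[t,t+t_\ve]}Q\ge q\bigr)=o(p(q')).
\end{equation}
This holds uniformly in $t\ge0$ under $\P_\omega$, and uniformly in $t\ge t_\ve$ and $\psi$ under $\P_\psi$.

\begin{proposition}[Spikes carry one excitation]\label{p:one}
Let $\psi_{\ge2}=\sum_{n\ge2}\psi_n$. For all $q,\gamma\in(0,1)$,
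\[
\P_\omega\bigl(T_q\le\Theta,\ |\psi_{\ge2}(T_q)|>\gamma|\psi(T_q)|\bigr)=o(p(q)).
\]
\end{proposition}

\begin{proof}
Call an event negligible if its probability is $O(e^{-(I+\theta)/\ve^2})$ for some $\theta>0$. Since $\cN$ is compact, there are $u_1,\dots,u_l\in\cN$ such that one of the open conditions $\cA_{u_i}(0)$ holds along each element of $\cN$. Fix $\delta\le1/2$ and put $\eta=\gamma\delta/C_0$.

By Lemma~\ref{l:compact} and its consequences there is $\theta>0$ such that the following holds for all large $R$ and small $\rho$. Let a control of action at most $I+\theta$ lead from $|x|\le\rho$ at an integer time to $|x|=R$ at time $t$. Then it realises some $\cA_{u_i}(j)$ in a window ending before $t$, and $|\phi(t)|<\eta$ in the normalisation of that window.

These conclusions are open conditions. So the proof of Lemma~\ref{l:upper} shows that on $\{\tau_R\le\Theta\}$ they hold for the random path with $t=\tau_R$, up to a negligible event. We take $R$ so large that also $\P_\omega(\tau_R\le\Theta)\le e^{-(I-c_1/2)/\ve^2}$.

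By this bound, \eqref{e:windowprob} and \eqref{e:quiet}, we may discard further negligible events and assume the following on $\{T_q\le\Theta\}$. The noise is quiet for a time $S$, both after the window and after $\tau_R$, and $T_q$ occurs within time $S$ after the window. Then $|\phi(T_q)|\le C_0\eta$, so that
\[
|\psi_{\ge2}(T_q)|\le\gamma\delta\ve^2 .
\]
The event in the proposition thus forces $|\psi(T_q)|\le\delta\ve^2$. By Lemma~\ref{l:key} its probability is, up to negligible terms, at most
\[
C\delta^2\sum_{i\le l}\E_\omega\bigl[\#\{j\le\Theta\mid\cA_{u_i}(j)\};\ T_q\le\Theta+S\bigr].
\]
By \eqref{e:windowprob}, two disjoint windows are both realised with probability at most $e^{-3I/(2\ve^2)}$. Apart from a negligible contribution the count is therefore bounded by a constant. With \eqref{e:short} we obtain the bound $C\delta^2p(q)+o(p(q))$, where $C$ does not depend on $\delta$.
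\end{proof}

\begin{lemma}\label{l:height}
Let $\psi^\ve\to\psi\in\cH_0\oplus\cH_1$, where $\psi$ has excited population $q_0<q<1$. If $\Theta'\to\infty$ is subexponential, then $\P_{\psi^\ve}(T_q\le\Theta')\to s(q_0)/s(q)$.
\end{lemma}

\begin{proof}
For $\ve=0$ the trajectory stays in $\cH_0\oplus\cH_1$, and $\psi_1(t)=e^{tK}\psi_1(0)$. Put $k_t=\sum_k|L_k\psi_1(t)|^2/|\psi_1(t)|^2$. It\^o's formula gives under $\P_\psi$
\[
dQ=-k_tQ\,dt+dM,\qquad d\langle M\rangle=\frac4\beta\,k_t\,Q^3(1-Q)\,dt .
\]
Since $s''/s'=\beta/(2q^2(1-q))$, the process $s(Q)$ is a local martingale up to $T_q$. Also $Q_t\to0$ almost surely, because $Q$ is a supermartingale whose mean tends to zero. So level $q$ is reached with probability $s(q_0)/s(q)$, which is continuous in $q$.

As $\ve\to0$ the trajectory converges in law to this one on every interval $[0,t]$. By Lemmas~\ref{l:upper} and \ref{l:memory}, the interval $[t,\Theta']$ contributes at most $Ce^{-ct}+o(1)$.
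\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $q_0<q$ and apply the strong Markov property at $T_{q_0}$. By \eqref{e:short} we may assume $T_{q_0}\le\Theta-t_\ve$. Proposition~\ref{p:one} and Lemma~\ref{l:height} then give $p(q)/p(q_0)\to s(q_0)/s(q)$. With $\tilde r_\ve=s(1/2)p(1/2)/\Theta$ this reads $p(q)\sim\Theta\tilde r_\ve/s(q)$.

Since $s$ is continuous, Lemma~\ref{l:memory} and \eqref{e:short} yield
\begin{equation}\label{e:block}
\P_\psi\bigl(\max\nolimits_{[t_\ve,\Theta]}Q\ge q\bigr)=(1+o(1))\,\frac{\Theta\tilde r_\ve}{s(q)},\qquad\text{uniformly in }\psi .
\end{equation}
Divide time into blocks of length $\Theta$. An interval of length $t/\tilde r_\ve$ contains about $t/(\Theta\tilde r_\ve)\to\infty$ blocks. By \eqref{e:short}, with probability tending to one no spike occurs in the initial time $t_\ve$ of any of them, the first block excepted.

Successive conditioning and \eqref{e:block} now give a), with $\tilde r_\ve$ in place of $r_\ve$. Treating the first block by Lemma~\ref{l:height} gives b) in the same way.

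By \eqref{e:block}, $T_q/\Theta$ is dominated by a geometric variable. So $\tilde r_\ve T_q$ is uniformly integrable, and $\E_{e_0}[T_q]\sim s(q)/\tilde r_\ve$. Hence $r_\ve\sim\tilde r_\ve=e^{-(I+o(1))/\ve^2}$.
\end{proof}

\section{Examples}

\subsection{Heterodyne detection of anharmonic emitters}

Let $\K=\C$. For $|\nu|\le1$ and $w\in L^2(0,\infty)$, let $Z^\nu(\psi;w)$ be the limiting ground state amplitude of the solution of
\[
\dot\psi=\bigl(K+\nu V+w\cdot(L-\nu\alpha)\bigr)\psi,\qquad\psi(0)=\psi .
\]
Conjugation by $D_\nu$ gives $Z^1(\phi;\nu w)=Z^\nu(D_\nu\phi;w)$. The proof of Lemma~\ref{l:Z} applies uniformly in $\nu$, with $D_\nu\omega$ in place of $\omega$. By Cauchy's estimate, $Z^\nu\to Z^0$ as $\nu\to0$, uniformly on bounded sets.

The function $Z^0(\psi;\cdot)$ is a polynomial. Its term of degree $n$ has the kernel
\begin{equation}\label{e:kernel}
\bigl\langle e_0,L_{k_n}e^{(t_n-t_{n-1})K}\cdots L_{k_1}e^{t_1K}\psi_n\bigr\rangle,\qquad0<t_1<\dots<t_n .
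\end{equation}
Since $K+K^*=-\sum_kL_k^*L_k$, this kernel has $L^2$-norm $|\psi_n|$. So $Z^0(\psi;\cdot)$ is weakly sequentially continuous, and it does not vanish identically if $\psi\ne0$. By scaling, neither does $Z^1(\phi;\cdot)$ if $\phi\ne0$.

\begin{proof}[Proof of Theorem~\ref{t:check} a)]
\emph{Existence of zeros.} If all $L_k\omega$ vanish, then $Z\equiv1$. Conversely, suppose that $Z$ has no zero. For bounded, compactly supported $u$, the function $z\mapsto Z(zu)$ is of exponential type. By Hadamard's theorem it is an exponential, and since $Z'(0)=0$ it equals $1$. So $Z\equiv1$.

The formula for $Z'$, at controls $w$ supported in $(0,\infty)$, now gives $Z^1(\Lambda_k\omega;w)=0$ for all $w$. Hence $L_k\omega=\alpha_k\omega$. As $L_k$ is nilpotent, $L_k\omega=0$.

\emph{The tail of a nearest zero.} Let $u$ be a nearest zero and $t_*\le\infty$ the right end of its support. For $t<t_*$ put $\nu=\nu_t=\|u\ind_{(t,\infty)}\|$, let $\hat u_t=u(t+\cdot)/\nu$ on $(0,\infty)$, and define
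\[
F_t(w)=Z\bigl(u\ind_{(-\infty,t)}+\nu w(\cdot-t)\bigr)=Z^\nu\bigl(D_\nu\phi^u(t);w\bigr).
\]
Then $F_t(\hat u_t)=0$, and $F_t$ has no zero with $\|w\|<1$.

Along some sequence $t\uparrow t_*$, the vectors $D_\nu\phi^u(t)$, normalised to length one, converge to some $\psi$, and $\hat u_t$ converges weakly to some $\hat u$. The correspondingly normalised $F_t$ converge to $Z^0(\psi;\cdot)$, uniformly on bounded sets. This limit vanishes at $\hat u$, and by Hurwitz's theorem it has no zero in the open unit ball. So $\|\hat u\|=1$ and the convergence is strong. This excludes $t_*<\infty$, for then $\hat u$ would be zero.

\emph{The expansion at $u$.} For $y\perp u$ write
\[
Z\bigl((1+z)u+y\bigr)=\sum_{i,j\ge0}z^iP_{ij}(y),
\]
with $P_{ij}$ homogeneous of degree $j$. Let $m$ be the least $i$ with $P_{i0}\ne0$. It is finite because $Z(0)=1$, and we have to show that $m=1$. We claim that
\begin{equation}\label{e:newton}
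P_{ij}=0\qquad\text{if }2i+j<2m .
\end{equation}
Otherwise, for some $y$, the number $\gamma=\min\{j/(m-i)\mid i<m,\ P_{ij}(y)\ne0\}$ lies in $(0,2)$. As $r\downarrow0$,
\[
r^{-\gamma m}Z\bigl((1+r^\gamma z)u+re^{\mathrm i\theta}y\bigr)\longrightarrow\sum_{\gamma i+j=\gamma m}z^ie^{\mathrm ij\theta}P_{ij}(y).
\]
For $\theta=0$ the limit has a root $z_0\ne0$, and for general $\theta$ it has the root $z_0e^{\mathrm i\gamma\theta}$. Choose $\theta$ so that this root has negative real part. By Hurwitz's theorem $Z$ has zeros of squared norm at most $\|u\|^2-cr^\gamma+Cr^2$. This is impossible, which proves \eqref{e:newton}.

\emph{The limit polynomial.} Fix $w$ and put $v_t=(w-\hat u_t)(\cdot-t)$. The argument of $Z$ in $F_t(w)$ equals $(1+\nu^2z)u+\nu y$, where
\[
z=\frac{\langle\hat u_t,w\rangle-1}{\|u\|^2},\qquad y=v_t-\nu zu .
\]
By \eqref{e:newton}, $\nu^{-2m}F_t(w)=\sum_{2i+j=2m}z^iP_{ij}(y)+O(\nu)$.

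Since $v_t$ is supported in $(t,\infty)$, Lemma~\ref{l:Z} gives
\[
Z\bigl((1+z')u+z''v_t\bigr)-Z\bigl((1+z')u\bigr)Z(z''v_t)\longrightarrow0,
\]
uniformly in $|z'|,|z''|\le1$. The product vanishes to order $m$ at $z'=0$. By Cauchy's formula, $P_{ij}(y)\to0$ for $i<m$. Only the term $P_{m0}z^m$ survives, and therefore
\[
Z^0(\psi;w)=c\,\bigl(\langle\hat u,w\rangle-1\bigr)^m\qquad\text{for some }c\in\C\setminus\{0\}.
\]

Suppose that $m\ge2$, and let $f$ be the complex conjugate of a non-zero component $\hat u_k$. Compare the terms of degree one and two with \eqref{e:kernel}, the latter at $t_1=t_2$. Up to non-zero constants,
\[
f(t)=\langle e_0,L_ke^{tK_1}\psi_1\rangle,\qquad f(t)^2=\langle e_0,L_k^2e^{tK_2}\psi_2\rangle .
\]
So $f$ and $f^2$ are exponential polynomials with exponents in $\spec K_1$ and $\spec K_2$ respectively. If $\kappa$ is the lexicographically largest exponent of $f$, then $2\kappa$ is an exponent of $f^2$. This contradicts \eqref{e:anharmonic}. Hence $m=1$ and $Z'(u)u\ne0$.
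\end{proof}

Consider for instance $N$ atoms that radiate collectively, with $L$ and $V$ the ladder operators of a spin $N/2$ and $H=0$. Then $K_n=-n(N-n+1)/2$ and $L\omega\ne0$. For $N\ge2$ we have $2K_1=-N\ne-(N-1)=K_2$. So Theorem~\ref{t:main} holds for every $N$. It also holds for a driven lossy cavity with any non-zero Kerr interaction and any photon number cutoff.

\subsection{Homodyne detection of Rabi oscillations}

\begin{proof}[Proof of Theorem~\ref{t:check} b)]
Here $L_k\omega=\alpha_ke_0$, so $\alpha\ne0$. For $u_n=-nz\alpha\ind_{[0,1/n]}$,
\[
Z(u_n)\longrightarrow\langle e_0,e^{-z\alpha\cdot\Lambda}\omega\rangle=e^{z|\alpha|^2}(1-z|\alpha|^2).
\]
This is negative for large $z$, so $Z$ has a zero.

Suppose that $Z(u)=0$ and $Z'(u)=0$. Since $\pi^u\phi^u=Z(u)=0$, we have for all $k$ and $t$
\[
0=\pi^u\Lambda_k\phi^u=(\pi^ue_0)\,\langle e_0,L_k\phi^u\rangle .
\]
As $\pi^u(t)e_0\to1$, there is $t_1$ such that $L_k\phi^u(t)=0$ for $t\ge t_1$. For such $t$ the vector $\phi^u(t)$ is a non-zero multiple of $e^{(t-t_1)A}\phi^u(t_1)$. Thus $L_ke^{tA}\phi^u(t_1)=0$ for all $t\ge0$.

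Letting $t\to\infty$ gives $a^u(t_1)=0$. The kernel \eqref{e:kernel} of $\phi_1^u(t_1)$ then vanishes, so $\phi^u(t_1)=0$. This is impossible, because the propagator is invertible.
\end{proof}

For the two-level atom, with $L=\sigma_-$, $V=\sigma_+$ and $H=0$, the exponent is explicit. The ratio $v=\phi_0/\phi_1$ solves $\dot v=v/2-v^2+u$ with $v(-\infty)=1/2$, and along a zero of $Z$ it comes arbitrarily close to $0$. With $r=|v|$ we have $\dot r\ge r/2-r^2-|u|$, and therefore
\[
\|u\|^2\ge4\int_0^{1/2}(r/2-r^2)\,dr=\frac1{12}.
\]
Equality holds for $u(t)=-\frac18\cosh^{-2}(t/4)$. So $I=\beta/24$. For $\beta=1$ this agrees with the factor $\exp(-b^3/(6\ve^2))$ found in \cite{KL19} for the truncated model, where $b=1$ and $\ve$ is twice ours.

\section{Conclusion}

For monitored fluorescence, the Poisson picture of Bauer and Bernard persists in every finite dimension. The emitter determines the time scale through the nearest zeros of $Z$, while the law of the heights depends only on the detection scheme.

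Several questions remain open. We determine $r_\ve$ only up to a factor $e^{o(\ve^{-2})}$. For homodyne detection we need real matrices, and with more than one excitation (A1) and (A2) remain hypotheses. Imperfect detectors are not covered. Finally, the polynomial $(\langle\hat u,w\rangle-1)^m$ of Section~4.1 suggests that a nearest zero of order $m\ge2$ produces spikes with up to $m$ excitations and a different height law. We have not proved this.

\end{document}
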